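\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title{An Exact 't Hooft Anomaly and the Ground States of\\ Wrapped M5-Brane Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A near-BPS black hole described by the $\mathcal N=2$ Schwarzian theory loses its index and its mass gap when an effective angle $\vartheta_*$ equals $\pi$. Heydeman and Toldo proposed that magnetic AdS$_4$ black holes built from $N$ M5-branes on a hyperbolic three-manifold might reach this point. They left open whether any example does, and what its ground state would be. We show that if the three-manifold has an orientation-reversing involution and first homology of order prime to $2N$, then $\vartheta_*=\pi(g-1)(N-1)$ exactly, where $g$ is the genus of the horizon. The classical $\vartheta$ term vanishes on these manifolds, and the effect comes from a $\Z_4$-valued time reversal anomaly, which we compute at finite $N$. For even $N$ and $g$ the twisted index vanishes identically and every level has even degeneracy. Excited levels come in multiples of four unless $N\equiv g\equiv2$ mod $4$. When $4$ divides $N$, an index refined by charge conjugation escapes the anomaly. We evaluate it at large $N$ from a saddle with an M-theory orientifold on the horizon, and match its $N^3$ and $N^2$ terms to a Reidemeister torsion. Barring cancellation against other saddles, these black holes retain BPS states carrying at least half of the Bekenstein-Hawking entropy.
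\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The entropy of many supersymmetric black holes is reproduced by an index \cite{SV,BHZ}. The gravitational path integral explains this agreement. At low temperature the dynamics of the AdS$_2$ throat reduces to a supersymmetric Schwarzian theory \cite{SW,MTV}, which typically has of order $e^{S_*}$ ground states of equal statistics, separated by a gap from the rest of the spectrum \cite{BHIT}. Here $S_*$ is the extremal entropy.

There is an exception. The $\mathcal N=2$ Schwarzian theory admits an angle $\vartheta_*$ that shifts the lattice of R-charges. If the supercharge has unit charge and $\vartheta_*=\pi$, the disc partition function contains no BPS states and no gap \cite{SW,BHIT,TW}. The ground state of such a black hole is decided by effects invisible on the disc.

Heydeman and Toldo \cite{HT} identified a setting in which $\vartheta_*$ is nonzero. They studied magnetic AdS$_4$ black holes with horizon $\Sigma_g$, dual to the Class $R$ theory $T_N[H_3]$ of $N$ M5-branes on a closed hyperbolic three-manifold $H_3$. Using the bulk $\vartheta$ term of \cite{CGK,Gen}, they found
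\begin{equation}\label{eq:old}
\vartheta_*=(1-g)\vartheta\,,\qquad \vartheta=\frac{2N^3-N}{3}\,cs(H_3)+\mathcal O(N)\,,
\end{equation}
with $cs(H_3)$ the Chern-Simons invariant. An error of order $N$ leaves an angle undetermined. Accordingly, \cite{HT} gave no example with $\vartheta_*=\pi$ and noted that none might exist. By analogy with \cite{GKKS} they suggested a twofold degenerate ground state, and they expected its energy to be exponentially small. Recent treatments of the phase of the index, in four \cite{BDM} and in five \cite{DPB} bulk dimensions, also work at leading order in $N$.

\subsection{Time Reversal and Amphichiral Compactifications}

We will fix $\vartheta_*$ by a symmetry. When $H_3$ is amphichiral, meaning that it has an orientation-reversing isometry, the black hole has an exact time reversal symmetry, and $\vartheta_*$ must be $0$ or $\pi$. Our manifolds have $cs(H_3)=0$, a case assigned to $\vartheta_*=0$ in \cite{HT}. The choice between the two values is, however, an 't Hooft anomaly that classical supergravity does not detect.

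To compute it we compactify the M5-branes on $\Sigma_g$ first, as was done for the index in \cite{BGL}. The result is a four-dimensional Class $S$ theory on $H_3$, whose anomalies can be matched to free fields. We assume throughout that $g>1$ and that
\begin{equation}\label{eq:hyp}
\mathrm H_1(H_3,\Z)\ \text{is finite, of order prime to } 2N\,.
\end{equation}
Our conclusions are the following.

\begin{itemize}
\item We determine the lattice of R-charges at finite $N$ for any such $H_3$ (Section \ref{sec:lattice}). It depends on the $\eta$ invariant of $H_3$, and contains a shift by $(g-1)(N-1)/2$ that survives when $\eta=0$.

\item If $H_3$ has an orientation-reversing involution, the time reversal anomaly of the black hole is $(g-1)(N-1)$ mod $4$, and
\begin{equation}\label{eq:main}
\boxed{\ \vartheta_*=\pi\,(g-1)(N-1)\quad \text{mod } 2\pi\ }
\end{equation}
with no corrections (Section \ref{sec:anomaly}). Appendix \ref{app:examples} supplies infinitely many such manifolds for each $N$. The anomalous point is therefore realized for every even $N$ and even $g$.

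\item At that point the index vanishes at finite $N$, and the whole spectrum has the exact degeneracies of Table \ref{tab}. This establishes the doubling suggested in \cite{HT} and strengthens it in three of the four cases.

\item The index $\I_\C$ refined by charge conjugation $\C$ vanishes identically for $N\equiv2$ mod $4$. For $N\equiv0$ mod $4$, two orientifold saddles add and give (Section \ref{sec:ground})
\begin{equation}\label{eq:main2}
\log|\I_\C|=\frac{(g-1)\vol(H_3)}{\pi}\left(\frac{N^3}{6}+\frac{N^2}{4}\right)+\mathcal O(N)\,.
\end{equation}
The leading term is $S_*/2$. Supersymmetry is then unbroken, and the ground state energy is exactly zero.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{cc|ccccc}
$N$ mod $4$ & $g$ mod $4$ & $\T^2$ & $\T\C\T^{-1}$ & degeneracy at $E>0$ & $\I$ & $\I_\C$\\ \hline
$2$ & $2$ & $+1$ & $+\C$ & multiple of $2$ & $0$ & $0$\\
$2$ & $0$ & $-1$ & $+\C$ & multiple of $4$ & $0$ & $0$\\
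$0$ & $2$ & $-1$ & $-\C$ & multiple of $4$ & $0$ & $\sim e^{S_*/2}$\\
$0$ & $0$ & $+1$ & $-\C$ & multiple of $4$ & $0$ & $\sim e^{S_*/2}$
\end{tabular}
\caption{The four classes of black holes with $\vartheta_*=\pi$. Time reversal is normalized so that $\T Q\T^{-1}=Q^\dagger$. All entries except $e^{S_*/2}$ hold at finite $N$.}\label{tab}
\end{table}

The first three items use only standard properties of the $(2,0)$ theory and anomaly matching. Equation \eqref{eq:main2} is a saddle point result and assumes, as usual, that the saddles we exhibit dominate. In Section \ref{sec:rmt} we also estimate the lowest non-BPS energies, under a further assumption of random matrix universality.

Several tools are borrowed. The possible actions of time reversal in $\mathcal N=2$ JT supergravity, and their matrix ensembles, were classified by Turiaci and Witten \cite{TW}; our task is to find which ones M-theory realizes. We read anomalies from the Hilbert space as in \cite{FK,DGG}. See \cite{BTT} for related questions in three-dimensional gravity, and \cite{GHP} for anomalies that $T[M_3]$ theories inherit from six dimensions. Refining a vanishing index by a discrete symmetry is familiar from the SYK model \cite{FGMS}. That such an index is computed by a $\Z_k$ quotient of the throat, and grows as $e^{S_*/k}$, is due to Sen \cite{Sen}. Black holes on orientifold planes, with a purely spatial quotient, were studied in \cite{DEP}.

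\section{Magnetic Black Holes and Wrapped Branes}

We place the $A_{N-1}$ $(2,0)$ theory on $\R_t\times\Sigma_g\times H_3$. The subgroup $SO(3)\times SO(2)$ of the R-symmetry is used to twist along $H_3$ and $\Sigma_g$ respectively. This preserves a complex supercharge,
\begin{equation}
Q^2=0\,,\qquad \{Q,Q^\dagger\}=H\,,\qquad [R,Q]=Q\,,
\end{equation}
where $R$ is twice the $SO(2)$ generator. Bosonic operators have even $R$ and fermionic operators have odd $R$.

The Hilbert space splits into $N$ sectors, labelled by the period of a flat $\Z_N$ three-form on $H_3$. By \eqref{eq:hyp} there are no other discrete fluxes. The label does not enter the supergravity equations, so each sector contains the black hole. We work in a single sector, and check in Section \ref{sec:C} that there is one preserved by all the symmetries we use.

\subsection{The near-BPS spectrum}

When $H_3$ is small we obtain $T_N[H_3]$ on $\Sigma_g$. Its index is described at large $N$ by the following solutions of minimal gauged supergravity \cite{BCM,HT}, written with unit AdS radius:
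\begin{equation}\label{eq:saddle}
\begin{gathered}
ds_4^2=V d\tau^2+\frac{dr^2}{V}+r^2(d\theta^2+\sinh^2\!\theta\,d\varphi^2)\,,\qquad
V=\Big(r-\frac1{2r}\Big)^2-\frac{q^2}{r^2}\,,\\
A=\frac qr\,d\tau+\frac12\cosh\theta\,d\varphi\,.
\end{gathered}
\end{equation}
The geometry closes smoothly at $r_0^2=\frac12+|q|$ if $\tau$ has period $\beta_0=\pi r_0/|q|$. For each period there are two saddles, distinguished by the sign of $q$. The real part of their action is $-S_*$, where at leading order
\begin{equation}
S_*=\frac{(g-1)\vol(H_3)}{3\pi}\,N^3\,.
\end{equation}
The extremal black hole is the limit $q\to0$.

We recall the spectrum found in \cite{HT}. Write the Schwarzian charge as $Z=R-R_*$, where $R_*$ is the charge at the center of the Schwarzian spectrum. The angle $\vartheta_*$ is defined by
\begin{equation}\label{eq:deftheta}
Z\in\Z-\frac{\vartheta_*}{2\pi}\,.
\end{equation}
There are $e^{S_*}\cos\pi Z$ BPS states of charge $Z$ if $|Z|<\frac12$, and none otherwise. Long multiplets with charges $(Z,Z-1)$ have density
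\begin{equation}\label{eq:rho}
\rho_Z(E)=\frac{e^{S_*}}{2\pi E}\sinh\left(2\pi\sqrt{\frac{2(E-E_Z)}{M_{gap}}}\right),\qquad E>E_Z\equiv\frac{M_{gap}}{8}\Big(Z-\frac12\Big)^2,
\end{equation}
with $M_{gap}\sim N^{-3}$. To find $\vartheta_*$ we thus need the lattice in which $R$ lies, and the value of $R_*$.

\subsection{Reducing in the opposite order}\label{sec:classS}

When instead $\Sigma_g$ is small we obtain a Class $S$ theory \cite{Gaiotto} on $\R_t\times H_3$, with the Donaldson-Witten twist \cite{WittenTQFT}. Now $R$ generates the abelian factor of the $\mathcal N=2$ R-symmetry. The anomaly polynomial is that of $n_v$ free vector multiplets and $n_h$ free hypermultiplets,
\begin{equation}\label{eq:I6}
I_6=(n_v-n_h)\left(\frac{c_1^3}{3}-\frac{c_1p_1}{12}\right)-n_v\,c_1c_2\,,
\end{equation}
where $c_1$ and $c_2$ refer to the $U(1)_R$ and $SU(2)_R$ backgrounds, and \cite{GM,BTW}
\begin{equation}
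n_h=\tfrac43(g-1)(N^3-N)\,,\qquad n_v=n_h+(g-1)(N-1)\,.
\end{equation}
Since $6$ divides $N^3-N$,
\begin{equation}\label{eq:mod8}
n_h\equiv0\,,\qquad n_v\equiv(g-1)(N-1)\qquad\text{mod }8\,.
\end{equation}

The polynomial also fixes the global anomalies. An anomaly is an invertible field theory in five dimensions, and two such theories with the same polynomial differ by a character of the appropriate bordism group \cite{FH,WY}. Because $(-1)^F=(-1)^R$ on operators, our backgrounds consist of a spin$^c$ structure and an $SU(2)$ bundle. The homology of $BSU(2)$ is free, and below degree $8$ it sits in degrees $0$ and $4$. As $\Omega_1^{{\rm Spin}^c}=\Omega_5^{{\rm Spin}^c}=0$, the Atiyah-Hirzebruch spectral sequence gives
\begin{equation}\label{eq:bordism}
\Omega_5^{{\rm Spin}^c}(BSU(2))=0\,.
\end{equation}
Hence any anomalous phase involving only spacetime symmetries and R-symmetries can be computed with the free multiplets. For $N=2$ this is simply a weak coupling limit, since the theory is an $SU(2)^{3g-3}$ gauge theory with $2g-2$ trifundamental half-hypermultiplets.

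Anomalous phases do not depend on the relative size of $\Sigma_g$ and $H_3$. They appear as operator identities on the Hilbert space, so they hold in particular on the black hole states.

\subsection{The Witten effect at finite $N$}\label{sec:lattice}

Reducing the five-dimensional anomaly theory on $H_3$ gives a two-dimensional term $\exp(2\pi i\,\delta\int c_1)$. The quantum mechanics on its boundary has $R\in\Z-\delta$, where the sign fixes our orientation convention for $H_3$. We can read off $\delta$ by evaluating the anomaly theory on $S^2\times H_3$ with one unit of flux.

Write $H_3=\partial X$, with $X$ a spin four-manifold built from a ball and $2$-handles, and with a product metric near the boundary. The $SU(2)_R$ bundle extends over $X$ as a chiral spinor bundle, for which $c_2=-\frac14(p_1+2e)$. The Gauss-Bonnet and Atiyah-Patodi-Singer theorems \cite{APS} give $\int_Xe=\chi$ and $\int_Xp_1=3(\sigma+\eta)$, where $\eta$ is the invariant of the signature operator on $H_3$. Therefore
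\begin{equation}
\delta=\int_{S^2\times X}I_6=\frac{2n_v+n_h}{4}\,\eta+\frac{n_v}{2}(\chi+\sigma)+\frac{n_h}{4}\,\sigma\,.
\end{equation}
For closed $X$ this is the usual ghost number anomaly \cite{ST}. Here $\chi=1+b_2(X)$. The intersection form is nondegenerate by \eqref{eq:hyp}, so $\sigma\equiv b_2(X)$ mod $2$, and $\chi+\sigma$ is odd. Using \eqref{eq:mod8} and \eqref{eq:deftheta}, we find
\begin{equation}\label{eq:delta}
\delta=\frac{g-1}{2}\Big[(2N^3-N-1)\,\eta+N-1\Big]\ \ \text{mod }1\,,\qquad \vartheta_*=2\pi(\delta+R_*)\,.
\end{equation}

In the normalization of \cite{HT}, $cs(H_3)$ is $\pi\int_Xp_1$ up to orientation, and so equals $\pm3\pi\eta$ mod $\pi$. The classical extremal solution has $R_*=0$, and then the leading terms of \eqref{eq:delta} reproduce \eqref{eq:old}. The concern raised in \cite{Gen,HT}, that \eqref{eq:old} is not invariant under $cs\to cs+2\pi$, does not arise here, because $\eta$ is an unambiguous real number.

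For a general $H_3$, quantum effects can shift $R_*$, and anomalies do not determine the shift. We now turn to the case in which a symmetry forbids it.

\section{The anomaly at finite $N$}\label{sec:anomaly}

\subsection{Time reversal}

Let $f$ be an orientation-reversing isometry of $H_3$ with $f^2=1$. Its Lefschetz number is $2$, so it has fixed points. By \eqref{eq:hyp} and Smith theory the fixed set is a mod $2$ homology sphere, necessarily of dimension $0$ or $2$. A hyperbolic manifold contains no totally geodesic $S^2$. Thus $f$ has two isolated fixed points, at which $df=-1$.

Consider the map $(t,x,y)\mapsto(-t,x,f(y))$ of $\R_t\times\Sigma_g\times H_3$. It reverses time and preserves the six-dimensional orientation. Even in a chiral theory such a map is implemented by an antiunitary operator $\Theta$, which is the curved space form of CPT.

The map acts trivially on the $SO(2)$ bundle, and by pullback on the $SO(3)$ bundle $\Lambda^2T^*H_3$. The latter action lifts to $SU(2)_R$ because $H_3$ has a unique spin structure. The square of the lift is a constant sign. At a fixed point $\Lambda^2df=1$, so the lift equals $\pm1$ there and its square is $+1$. In the four-dimensional description, $\Theta$ therefore reduces near a fixed point to the flat space CPT operation $x^\mu\to-x^\mu$. In particular $\Theta^2$ acts on operators as $(-1)^F$.

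The operator $\Theta$ reverses R-charges, and we fix the additive constant in $R$ by $\Theta R\Theta^{-1}=-R$. It sends $Q$ to $cQ^\dagger$ for some phase $c$. Then $\Theta^2Q\Theta^{-2}=\bar c^{\,2}Q$, so $c=\pm i$. With the matching sign we define
\begin{equation}\label{eq:T}
\T=e^{\pm i\pi R/2}\,\Theta\,,\qquad \T Q\T^{-1}=Q^\dagger\,,\qquad \T R\T^{-1}=-R\,.
\end{equation}
This is the symmetry called $\mathsf{CT}$ in \cite{TW}. Its square acts on operators as $(-1)^R(-1)^F=1$. On the Hilbert space, $\T^2$ and $e^{2\pi iR}$ are thus two signs, and together they encode the anomaly.

The AdS$_4$ vacuum depends on $H_3$ only through its hyperbolic metric, and the extremal black hole has no electric field. Both are invariant under $\T$, so the black hole spectrum is symmetric under $R\to-R$. In \eqref{eq:rho}, the multiplet of mean charge $\bar R$ has threshold $\frac18M_{gap}(\bar R-R_*)^2$. This is symmetric only if
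\begin{equation}\label{eq:Rstar}
R_*=0\,.
\end{equation}

\subsection{Matching to free fields}

By \eqref{eq:bordism} we can compute the two signs in the free theory. Modes of nonzero frequency have a unique ground state, which is $\T$-invariant and neutral, so only zero modes matter.

After twisting, the gauginos of a vector multiplet are a complex $0$-form and a complex $1$-form on $H_3$, and their zero modes are harmonic forms \cite{WittenTQFT}. Since $b_1(H_3)=0$, there is a single complex fermion $\lambda$, with $R=-1$ and $\{\lambda,\lambda^\dagger\}=1$. It is accompanied by the constant mode $\phi$ of the scalar, with $R=2$. On these modes
\begin{equation}
Q=\lambda\,\frac{\partial}{\partial\bar\phi}\,,\qquad Q^\dagger=-\lambda^\dagger\frac{\partial}{\partial\phi}\,.
\end{equation}
CPT leaves Hermitian scalars invariant, so $\Theta\phi\Theta^{-1}=\bar\phi$. The rotation in \eqref{eq:T} then gives $\T\phi\T^{-1}=-\bar\phi$, and hence $\T\,\partial_{\bar\phi}\,\T^{-1}=-\partial_\phi$. The condition $\T Q\T^{-1}=Q^\dagger$ now fixes the sign in
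\begin{equation}
\T\lambda\T^{-1}=+\lambda^\dagger\,.
\end{equation}

Take $n$ such multiplets. The fermionic part of the $\T$-odd charge is $\sum_i(\lambda_i^\dagger\lambda_i-\frac12)$, so $R\in\Z+n/2$. Let $|0\rangle$ be annihilated by all the $\lambda_i$, with a Gaussian wavefunction for the scalars. Then $\T|0\rangle=\lambda_1^\dagger\cdots\lambda_n^\dagger|0\rangle$ up to a phase, which cancels in
\begin{equation}
\T^2|0\rangle=\lambda_1\cdots\lambda_n\,\lambda_1^\dagger\cdots\lambda_n^\dagger|0\rangle=(-1)^{n(n-1)/2}|0\rangle\,.
\end{equation}
A zero mode transforming with the opposite sign would contribute an extra factor of $-1$, which is equivalent to counting it as $-1$ in $n$. Both signs depend only on $n$ mod $4$.

A hypermultiplet may also have fermion zero modes. Whatever their number, it is multiplied by $n_h\equiv0$ mod $8$ and drops out. With \eqref{eq:mod8}, we conclude that
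\begin{equation}\label{eq:algebra}
\boxed{\ e^{2\pi iR}=(-1)^n\,,\qquad \T^2=(-1)^{n(n-1)/2}\,,\qquad n=(g-1)(N-1)\,.\ }
\end{equation}
The first relation agrees with \eqref{eq:delta}, since $\eta=0$ on an amphichiral manifold. Together with \eqref{eq:Rstar} it gives \eqref{eq:main}.

\subsection{Charge conjugation}\label{sec:C}

The outer automorphism of $A_{N-1}$ gives a unitary symmetry $\C$ that commutes with $Q$ and $R$. We normalize it by $\C^2=1$. It is not covered by \eqref{eq:bordism}, so we match its anomaly with time reversal on the Coulomb branch.

The Seiberg-Witten curve is $x^N+\sum_{k=2}^N\phi_k\,x^{N-k}=0$. Here $\phi_k$ is a holomorphic $k$-differential on $\Sigma_g$, with $(2k-1)(g-1)$ moduli \cite{Gaiotto}, and $\C$ acts by $\phi_k\to(-1)^k\phi_k$. Choose the vacuum in which only $\phi_N$ is nonzero, with simple zeros. The curve is smooth, so the only massless fields are abelian vector multiplets. This vacuum is invariant under $\Theta$, since CPT preserves scalar expectation values. For even $N$ it is also invariant under $\C$.

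Take $H_3$ large and consider the states of the light multiplets localized near this vacuum, with trivial gauge bundle. In four dimensions the flux label of Section 2 is the charge under a $\Z_N$ symmetry acting on strings wrapped on $\Sigma_g$ \cite{Tach1}. The light fields descend from local six-dimensional operators and are neutral. These states therefore lie in a single flux sector. They are mapped to themselves by $\Theta$, and for even $N$ by $\C$, so that sector is invariant. It is the sector we use.

Now let $N$ be even. The number of $\C$-odd vector multiplets is
\begin{equation}
r_-=(g-1)\sum_{k=3,5,\dots,N-1}(2k-1)\equiv(g-1)\Big(\frac N2-1\Big)\quad\text{mod }2\,.
\end{equation}
On the fermion zero modes $\C=\pm(-1)^{F_-}$, where $F_-$ counts the occupied odd modes. Time reversal exchanges empty and occupied modes, so it sends $F_-$ to $r_--F_-$. On the scalars $\C$ is a point transformation that commutes with $\Theta$. Since $\C$ also commutes with $R$, we obtain
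\begin{equation}\label{eq:TC}
\boxed{\ \T\,\C=(-1)^{(g-1)(N/2-1)}\;\C\,\T\qquad(N\text{ even})\,.\ }
\end{equation}

\subsection{Dependence of the index and degeneracy on $N$ and $g$}\label{sec:deg}

From now on $N$ and $g$ are even, so that $R\in\Z+\frac12$ and $\vartheta_*=\pi$.

\subsubsection*{Indices}

Set $(-1)^F=e^{i\pi(R-1/2)}$ and define
\begin{equation}
\I=\Tr\,(-1)^Fe^{-\beta H}\,,\qquad \I_\C=\Tr\,(-1)^F\C\,e^{-\beta H}\,.
\end{equation}
Both are integers that receive contributions only from BPS states. From \eqref{eq:T} and \eqref{eq:TC},
\begin{equation}\label{eq:eps}
\T(-1)^F\T^{-1}=-(-1)^F\,,\qquad \T\,(-1)^F\C\,\T^{-1}=(-1)^{N/2}\,(-1)^F\C\,.
\end{equation}
Conjugation by an antiunitary operator preserves a real trace. Hence $\I=0$ for all even $N$, and $\I_\C=0$ for $N\equiv2$ mod $4$. For $N\equiv0$ mod $4$ the two anomalous signs cancel, and $\I_\C$ is allowed to be nonzero.

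\subsubsection*{Degeneracies}

The operator $\T$ pairs states of charges $R$ and $-R$ at equal energy, and no state has $R=0$. Every level, including the lowest, therefore has even degeneracy.

At an energy $E>0$, let $\mathcal V$ be the subspace annihilated by $Q$. It contains half of the states at that energy. The operator $\T$ maps $\mathcal V$ to the kernel of $Q^\dagger$, and $Q/\sqrt E$ maps this kernel isometrically back. Thus $\mathsf J=Q\T/\sqrt E$ is antiunitary on $\mathcal V$, and
\begin{equation}
\mathsf J^2=\frac{QQ^\dagger}{E}\,\T^2=\T^2\,.
\end{equation}
If $\T^2=-1$, Kramers' theorem makes $\dim\mathcal V$ even, so the degeneracy is a multiple of four. The same argument applies to $\T\C$. For $N\equiv0$ mod $4$ we have $(\T\C)^2=-\T^2$, so one of the two operators squares to $-1$. This establishes all the finite $N$ entries of Table \ref{tab}.

\section{The ground states at $\vartheta_*=\pi$}\label{sec:ground}

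\subsection{An orientifold on the horizon}

The eleven-dimensional uplift of \eqref{eq:saddle} has metric \cite{GKW,DGKV,GKL}
\begin{equation}\label{eq:11d}
ds_{11}^2=(2\pi N)^{2/3}\ell_p^2\,\Delta^{1/3}\left[ds_4^2+ds^2(H_3)+\frac{d\xi^2}{2}+\frac{\sin^2\xi}{2\Delta}(d\psi+2A)^2+\frac{\cos^2\xi}{\Delta}\,ds^2(\tilde S^2)\right].
\end{equation}
Here $\Delta=1+\sin^2\xi$, $0\le\xi\le\frac\pi2$ and $\psi\sim\psi+2\pi$, and the unit sphere $\tilde S^2$ is fibered over $H_3$ by the spin connection. The last three terms describe $S^4\subset\R^2\oplus\R^3$. The symmetry $\C$ acts as the antipodal map of $S^4$ combined with $C_3\to-C_3$. This operation preserves all supersymmetries, and multiplies the Kaluza-Klein multiplet dual to $\phi_k$ by $(-1)^k$ \cite{AOY}.

To compute $\I_\C$ we need a filling with $\C$ holonomy around a time circle of length $\beta$. Start from \eqref{eq:saddle} with $\beta_0=2\beta$, and take the quotient by
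\begin{equation}\label{eq:quot}
\tau\to\tau+\beta\,,\qquad\text{combined with }\C\,.
\end{equation}
In the gauge of \eqref{eq:saddle} the Killing spinor is independent of $\tau$, so the quotient is supersymmetric and has the required boundary conditions.

At the tip, $2A_\tau=\pm2\pi/\beta_0$. The angle that is regular there is $\hat\psi=\psi\pm2\pi\tau/\beta_0$. The translation in \eqref{eq:quot} shifts $\hat\psi$ by $\pm\pi$, and $\C$ shifts it by a further $\pi$, so $\hat\psi$ is invariant. The disc is rotated by $\pi$, and $\R^3$ is inverted. The fixed locus is therefore
\begin{equation}
W=\{r=r_0,\ \xi=\tfrac\pi2\}=\Sigma_g\times H_3\times S^1\,,
\end{equation}
with transverse space $\R^5/\Z_2$ and with $C_3$ odd. This is the orientifold five-plane of M-theory, a BPS object carrying $-\frac12$ of the charge and tension of an M5-brane \cite{DM,WittenO5}.

The supergravity action of the quotient is half that of its cover, with real part $-S_*/2$. The source on $W$ is smaller by a factor $1/N$, so at order $N^2$ it is evaluated on the unperturbed geometry. Its backreaction and the higher derivative terms enter at order $N$.

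Since $\I_\C$ does not depend on $\beta$, we evaluate the source at $q\to0$. Its Wess-Zumino coupling can be computed on a seven-chain at $r=r_0$ that fills the $\hat\psi$ circle along $\xi$. The fields on this chain tend to those of the real Lorentzian extremal solution, so the coupling is a pure phase.

For the tension term, note that $\Delta=2$ on $W$. In the bracket of \eqref{eq:11d} the circle then has length $\pi$, and the horizon has area $4\pi(g-1)r_0^2=2\pi(g-1)$. With $T_{M5}=(2\pi)^{-5}\ell_p^{-6}$,
\begin{equation}
T_{M5}\vol(W)=\frac{2\,(2\pi N)^2}{(2\pi)^5}\cdot2\pi(g-1)\cdot\vol(H_3)\cdot\pi=\frac{(g-1)\vol(H_3)}{2\pi}\,N^2\,.
\end{equation}
The contributions $z_\pm$ of the two saddles, with $q>0$ and $q<0$, thus satisfy
\begin{equation}\label{eq:z}
\log|z_\pm|=\frac{S_*}{2}+\frac12\,T_{M5}\vol(W)+\mathcal O(N)
=\frac{(g-1)\vol(H_3)}{\pi}\left(\frac{N^3}{6}+\frac{N^2}{4}\right)+\mathcal O(N)\,.
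\end{equation}

Their relative phase is fixed exactly by the anomaly. The reflection $(\tau,y)\to(-\tau,f(y))$ preserves the boundary conditions and reverses $q$. It multiplies the path integrand by an anomalous sign that depends only on the boundary data, and this is the sign in \eqref{eq:eps}. Hence
\begin{equation}\label{eq:rel}
z_-=(-1)^{N/2}z_+\,.
\end{equation}
The saddles cancel for $N\equiv2$ mod $4$, as they must. For $N\equiv0$ mod $4$ they add, which gives \eqref{eq:main2}.

The number of BPS states is at least $|\I_\C|$. For this lower bound it is enough that $2z_+$ is not cancelled by other saddles. There is no conflict with the Schwarzian spectrum, which only says that the count has no term of order $e^{S_*}$.

\subsection{Comparison with the 3d/3d correspondence}

We can test these results without passing through four dimensions. The 3d/3d relation for the index reads \cite{GKP,GKY}
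\begin{equation}\label{eq:3d3d}
\I=\sum_\rho\big(N\Tor(\rho)\big)^{g-1}\,,
\end{equation}
where $\rho$ runs over irreducible flat $SL(N,\mathbb C)$ connections on $H_3$ and $\Tor$ is the adjoint Reidemeister torsion. The two black hole saddles correspond to the geometric connection $\rho_{geom}$ and its complex conjugate.

The sign of the torsion is defined by choosing an orientation of the vector space $\mathrm H_*(H_3,\R)$. The torsion is natural under diffeomorphisms, and reversing this orientation multiplies it by $(-1)^{\dim\mathfrak g}$, for gauge algebra $\mathfrak g$ \cite{Turaev,FT}. Our $f$ acts on $\mathrm H_*=\mathrm H_0\oplus\mathrm H_3$ with determinant $-1$, so
\begin{equation}\label{eq:torsign}
\Tor(f^*\rho)=(-1)^{\dim\mathfrak g}\,\Tor(\rho)\,.
\end{equation}
For $\mathfrak{sl}(N)$ with $N$ and $g$ even, the terms of \eqref{eq:3d3d} cancel in pairs. Since $f^*\rho_{geom}=\bar\rho_{geom}$, the relative phase $e^{i\vartheta_*}$ of the two black hole saddles is $(-1)^{(g-1)(N^2-1)}$, in agreement with \eqref{eq:main}.

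On a circle with $\C$ holonomy, the $(2,0)$ theory with even $N$ reduces to five-dimensional Yang-Mills theory with algebra $\mathfrak{so}(N+1)$ \cite{Vafa,Tach2}. One therefore expects $\I_\C$ to be given by \eqref{eq:3d3d} for this algebra, up to a constant independent of $\rho$. We use this extension only as a check.

First, $\dim\mathfrak{so}(N+1)\equiv N/2$ mod $2$, so \eqref{eq:torsign} reproduces \eqref{eq:rel}, and with it \eqref{eq:TC}. Second, under the principal $SL(2)$ the adjoint representation is the sum of $\Sym^{2m}$ over $m=1,3,\dots,N-1$. The torsions of these summands are nonzero, and obey \cite{Muller,Park,CGK}
\begin{equation}
\log|\Tor(\Sym^{2m})|=\frac{\vol(H_3)}{\pi}\Big(m^2+m+\frac16\Big)
\end{equation}
up to terms exponentially small in $m$. Using $\sum m^2=(N^3-N)/6$ and $\sum m=N^2/4$, we get
\begin{equation}
(g-1)\log|\Tor(\rho_{geom})|=\frac{(g-1)\vol(H_3)}{\pi}\left(\frac{N^3}{6}+\frac{N^2}{4}-\frac{N}{12}\right)+\mathcal O(1)\,.
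\end{equation}
This agrees with \eqref{eq:z} at both orders. The unrefined saddles have no $N^2$ term, so the second match directly tests the negative tension of the orientifold.

\subsection{The lowest non-BPS levels}\label{sec:rmt}

At $\vartheta_*=\pi$ the multiplets of charges $(\frac12,-\frac12)$ are gapless, with
\begin{equation}\label{eq:edge}
\rho(E)\simeq e^{S_*}\sqrt{\frac{2}{M_{gap}E}}\,.
\end{equation}
To resolve this edge we now assume that $Q$ is described by the random matrix ensembles of \cite{TW}. We also assume that $\T$ and $\C$ generate all the discrete symmetries acting in our sector. In particular we take $N>2$, a generic $\Sigma_g$ with $g>2$, and $f$ as the only nontrivial isometry of $H_3$. Each eigenspace of $\C$ then carries half of the density \eqref{eq:edge}, and the algebra of Section \ref{sec:anomaly} selects its ensemble. The formulas quoted below are derived in Appendix \ref{app:edge}.

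\subsubsection*{The case $N\equiv2$ mod $4$}

Here $\T$ preserves each eigenspace of $\C$. On states with $R=\frac12$ the supercharge defines a bilinear form $B(u,v)=\langle Q\T u|v\rangle$, which satisfies $B(u,v)=\T^2B(v,u)$.

For $g\equiv2$ mod $4$ the form is symmetric and generically nondegenerate, so supersymmetry is broken. The ground states are a single doublet with $R=\pm\frac12$, and their energy $E_0$ has the distribution
\begin{equation}\label{eq:E0}
\mathrm{Prob}(E_0>E)=\exp\left(-\frac{\pi^2e^{2S_*}}{2M_{gap}}\,E\right),\qquad \langle E_0\rangle=\frac{2}{\pi^2}\,M_{gap}\,e^{-2S_*}\,.
\end{equation}

For $g\equiv0$ mod $4$ the form is antisymmetric. The dimension of its kernel mod $2$, in each eigenspace of $\C$, is then an invariant that we have not computed. If both invariants vanish, the ground states form a quartet whose energy again follows \eqref{eq:E0}. Each nonvanishing invariant protects one BPS doublet.

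\subsubsection*{The case $N\equiv0$ mod $4$}

Now $\T$ exchanges the eigenspaces of $\C$, whose indices are $\pm\frac12\I_\C$. We take the BPS states to lie at $|R|=\frac12$, the boundary of the window allowed by the Schwarzian theory. In each eigenspace $Q$ is then a complex rectangular matrix with $\frac12|\I_\C|$ zero modes. These repel the other levels and open a gap,
\begin{equation}\label{eq:gap}
E_{gap}\simeq\frac{M_{gap}}{8\pi^2}\,\I_\C^2\,e^{-2S_*}=M_{gap}\,e^{-S_*+\mathcal O(N^2)}\,.
\end{equation}
This gap vanishes to all orders in $1/N$, yet it is exponentially larger than the energy scale in \eqref{eq:E0}.

\section{Discussion}

We have shown that the anomalous $\mathcal N=2$ Schwarzian theory describes infinitely many black holes in M-theory. The value $\vartheta_*=\pi$ is protected by time reversal, and whether it occurs depends only on the parities of $N$ and $g$. This makes precise the analogy, anticipated in \cite{HT}, between the number of M5-branes and the number of fermions in the SYK model. The role of the latter is played by $(g-1)(N-1)$.

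The absence of BPS states on the disc does not by itself imply broken supersymmetry. For $N\equiv0$ mod $4$ our saddle gives at least of order $e^{S_*/2}$ ground states. They cancel in the ordinary index because time reversal pairs bosons with fermions.

Several questions remain. We have not computed $R_*$ for chiral $H_3$, nor the mod $2$ invariants of Section \ref{sec:rmt}, and we have not classified all the saddles that contribute to $\I_\C$. The manifolds of Appendix \ref{app:examples} have more isometries than Section \ref{sec:rmt} allows. All the results before that section apply to them, but their extra symmetries define further refined indices, which may protect BPS states also for $N\equiv2$ mod $4$. The case $N=g=2$ is an $SU(2)^3$ gauge theory on $H_3$ with an adjustable coupling, and may be the simplest place to study the anomalous ground states directly.

\appendix

\section{Examples of amphichiral manifolds}\label{app:examples}

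Let $F_p$ be the $p$-fold cyclic cover of $S^3$ branched over the figure-eight knot. These Fibonacci manifolds are hyperbolic for $p\ge4$ \cite{HKM}. The Alexander polynomial of the knot is $t^2-3t+1$, so for odd $p$
\begin{equation}
|\mathrm H_1(F_p,\Z)|=\prod_{\zeta^p=1}|\zeta^2-3\zeta+1|=L_{2p}-2=L_p^2\,,
\end{equation}
where $L_p$ is the $p$-th Lucas number. For distinct odd primes the $L_p$ are coprime. Hence, for any given $N$, condition \eqref{eq:hyp} holds for all but finitely many primes $p$. For example $L_5=11$, so $F_5$ works whenever $11$ does not divide $N$.

The figure-eight knot is strongly negative amphichiral \cite{Kawauchi}. This means that it is preserved by an involution of $S^3$ with two fixed points, both on the knot. Near one of them the involution is $(z,s)\to(-z,-s)$, with $s$ along the knot and $z\in\mathbb C$ transverse. It lifts to the cyclic cover, where $z=w^p$. For odd $p$, one of the lifts is locally $(w,s)\to(-w,-s)$. Its square is a deck transformation that is trivial on an open set, and is therefore the identity. By Mostow rigidity this orientation-reversing involution of $F_p$ is homotopic to an isometric one.

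\section{The hard edge}\label{app:edge}

By universality we may use a Gaussian weight. The $L$ distinct nonzero energies in one eigenspace of $\C$ have the measure \cite{AZ,TW}
\begin{equation}
\prod_{i<j}|E_i-E_j|^b\;\prod_i E_i^{\,\nu}\,e^{-cE_i}\,dE_i\,.
\end{equation}
A symmetric matrix has $b=1$ and $\nu=0$. An antisymmetric matrix of even size has $b=4$ and $\nu=0$. A complex $L\times(L+\nu)$ matrix has $b=2$. Each energy accounts for $m$ multiplets, with $m=2$ in the antisymmetric case and $m=1$ otherwise.

At large $L$ the energies fill the interval $[0,2bL/c]$, with density $\frac1\pi\sqrt{2cL/(bE)}$ near the origin. Equating this to \eqref{eq:edge} divided by $2m$ gives
\begin{equation}\label{eq:cL}
cL=\frac{\pi^2\,b}{4m^2}\,\frac{e^{2S_*}}{M_{gap}}\,.
\end{equation}

When $\nu=0$, shifting all the $E_i$ by $E$ multiplies the measure by $e^{-cLE}$. This factor is therefore the probability that there is no level below $E$, as in the classic computation of \cite{Edelman}. In both the symmetric and the antisymmetric case $b=m^2$. Multiplying the probabilities for the two independent eigenspaces of $\C$ gives \eqref{eq:E0}.

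When $b=2$ and $1\ll\nu\ll L$, the spectrum starts at the Marchenko-Pastur edge
\begin{equation}
E_{gap}=\frac{(\sqrt{L+\nu}-\sqrt L)^2}{c}\simeq\frac{\nu^2}{4cL}\,.
\end{equation}
Inserting \eqref{eq:cL} and $\nu=\frac12|\I_\C|$ gives \eqref{eq:gap}.

\end{document}
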